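\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\vp{\varphi}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\rb{\bar r}
\def\rh{\hat r}
\DeclareMathOperator{\dv}{div}

\title[Circle-invariant Poincar\'e--Einstein metrics]{Uniqueness of circle-invariant
Poincar\'e--Einstein metrics\\ on disc bundles and on the four-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study four-dimensional Poincar\'e--Einstein metrics whose conformal infinity is a
locally homogeneous, non-trivial circle bundle over a closed surface $\Sigma$. On every
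disc bundle of degree $p\geq\max\{1,\chi(\Sigma)\}$ we prove that the AdS Taub-bolt metric
is the only one which is invariant under rotation of the fibres. On the remaining bundle,
of degree one over the sphere, we determine exactly when an invariant metric exists. On
the ball, we show that Pedersen's metric is the only Hopf-invariant filling of a Berger
sphere with parameter $\tau^{2}\geq 2/3$. No curvature, smallness or additional symmetry
assumption is made.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\overline M$ be a compact four-manifold with interior $M$ and boundary $Y$.
A metric $g$ on $M$ is \emph{Poincar\'e--Einstein} if $Ric=-3g$ and, for a defining function
$x$ of $Y$, the metric $x^{2}g$ extends smoothly to $\overline M$. The conformal class induced
on $Y$ is the \emph{conformal infinity} of $g$. Since the existence theorem of Graham and
Lee~\cite{GL}, a central problem has been to understand to what extent the conformal infinity
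determines the metric. Uniqueness holds for the round sphere~\cite{Qing,LQS} and for
conformal classes close to it~\cite{CGQ}, but it fails in general~\cite{HHP,And}.

After the round sphere, the basic test cases are the following ones. Let $(\Sigma,h)$ be a
closed oriented surface of constant curvature $\kappa\in\{1,0,-1\}$ and area $|\Sigma|$, and
let $Y\to\Sigma$ be a principal circle bundle of degree $p\geq 1$. Given $\tau>0$, we normalize
the generator $\xi$ of the action to have period $\beta=\tau|\Sigma|/p$. We choose a connection
form $\theta$ with $\theta(\xi)=1$ and $d\theta=\tau\,dA_{h}$, and we set
$$
\gamma_{\tau}\,=\,\theta^{2}+h\,,\qquad k\,=\,2\pi/\beta\,.
$$
According to the value of $\kappa$, the metric $\gamma_\tau$ is modelled on a Berger sphere, on
$Nil$ or on $\widetilde{SL}_{2}$. For $\kappa=p=1$ we have $Y=\mathbb S^{3}$ and $k=1/(2\tau)$, and
$\gamma_{1}$ is round. For every $m\in\mathbb R$, the metric
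\begin{equation}\label{eq-model}
g_{m}\,=\,\frac{dr^{2}}{N_{m}}+N_{m}\,\theta^{2}+r(r-\tau)\,h\,,\qquad
N_{m}\,=\,\frac{r^{4}-2\tau r^{3}+\kappa r^{2}-2mr+\tau m}{r(r-\tau)}\,,
\end{equation}
satisfies $Ric=-3g_{m}$ for large $r$ and has conformal infinity $[\gamma_{\tau}]$
(see~\cite{PP,HHP,CEJM}, where the radial variable is $r-\tau/2$). If $r_{0}>\tau$ is a root of
\begin{equation}\label{eq-q}
q(s)\,=\,3s^{2}-(3\tau+2k)s+k\tau+\kappa
\end{equation}
and $m=r_{0}^{2}(k-r_{0})$, then $g_{m}$ closes smoothly at $r=r_{0}$. It gives a
Poincar\'e--Einstein metric on the disc bundle $D_{p}\to\Sigma$ bounded by $Y$, called an
\emph{AdS Taub-bolt metric}. If $\kappa=p=1$ and $m=\tau-\tau^{3}$, then $g_{m}$ closes at
$r=\tau$ and gives the metric of Pedersen~\cite{Ped} on the ball $B^{4}$.

It is natural to ask whether these are the only fillings. For Berger spheres, Li~\cite{Li}
proved that Pedersen's metric is unique among non-positively curved metrics on the ball, and
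among all fillings when $\tau$ is close to one. Among metrics with one Killing field, the
question is a Riemannian version of the black hole uniqueness problem. Its Ricci-flat
counterpart was studied in~\cite{GH,MS,AADNS}. With negative Einstein constant, the closest
results concern static metrics, which correspond to $\tau=0$. For these, the work of
Chru\'sciel and Simon~\cite{CS}, Lee and Neves~\cite{LN} and Borghini~\cite{Bor} gives
uniqueness of the Kottler metrics with hyperbolic infinity and non-positive mass. When
$\tau>0$ the Killing field has a twist, and the metric cannot be static.

\medskip

We call a metric on $D_{p}$, or on $B^{4}$, \emph{invariant} if it is preserved by the rotation
of the fibres, or by the Hopf action, respectively. Such a metric still depends on three
variables. Our main result answers the question for invariant metrics on all non-trivial disc
bundles but one.

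\begin{teo}\label{t-main}
Let $p\geq\max\{1,\chi(\Sigma)\}$ and $\tau>0$. Every invariant Poincar\'e--Einstein metric on
$D_{p}$ with conformal infinity $[\gamma_{\tau}]$ is isometric to an AdS Taub-bolt metric. If
$\Sigma=\mathbb S^{2}$, $p=2$ and $\tau^{2}\geq 2/3$, there is no such metric. In all other cases
there is exactly one, up to isometry.
\end{teo}

\begin{rem}
If $\Sigma$ has positive genus, the rotations form the whole identity component of the isometry
group of $(Y,\gamma_{\tau})$. Thus, even if every Killing field of the boundary were known to
extend to the interior (on this question see~\cite{And,AH,Biq}), the problem would not reduce to
an ordinary differential equation. We use no extension theorem of this kind.
\end{rem}

On the remaining bundle uniqueness is false, since $q$ may have two roots larger than $\tau$.
There we find the exact range of existence and a sharp area bound.

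\begin{teo}\label{t-one}
Let $\Sigma=\mathbb S^{2}$ and $p=1$. Then $D_{1}$ carries an invariant Poincar\'e--Einstein
metric with conformal infinity $[\gamma_{\tau}]$ if and only if $\tau^{2}\leq(2-\sqrt3)/3$. For
every such metric the zero section has area at most $4\pi r_{+}(r_{+}-\tau)$, where $r_{+}$ is
the largest root of $q$. Equality holds only for the AdS Taub-bolt metric with $r_{0}=r_{+}$,
which is the only invariant metric when $\tau^{2}=(2-\sqrt3)/3$.
\end{teo}

The same method applies to the ball.

\begin{teo}\label{t-ball}
If $\tau^{2}\geq2/3$, every invariant Poincar\'e--Einstein metric on $B^{4}$ with conformal
infinity $(\mathbb S^{3},[\gamma_{\tau}])$ is isometric to Pedersen's metric.
\end{teo}

\begin{rem}
The range in Theorem~\ref{t-ball} includes all Berger spheres of non-positive scalar curvature,
namely those with $\tau\geq2$. We do not know whether the conclusion holds for $\tau^{2}<2/3$,
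and we do not classify the invariant metrics on $D_{1}\to\mathbb S^{2}$ for
$\tau^{2}<(2-\sqrt3)/3$. Fillings without symmetry are not treated here.
\end{rem}

The proofs start from a Weitzenb\"ock formula for the self-dual part of $\nabla\xi$
(Section~\ref{s-killing}). The potentials which appear there are those of~\cite{GH,MS}; see
also~\cite{MSe} for a non-zero cosmological constant. In Section~\ref{s-point} we bound the
length of this form by that of a model. Comparisons of this type, and their use to estimate
areas, come from the static theory~\cite{BS,CS,Bor}. Here we slide a family of models, so that
no sign condition on the mass is needed. Section~\ref{s-two} contains a weighted divergence
identity, which bounds the area of the fixed set, and a second maximum principle, which exploits
the twist of $\xi$. In Section~\ref{s-proofs} these estimates are combined with a Chern number
computation.

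\section{The Weitzenb\"ock formula for the Killing field}\label{s-killing}

From now on $g$ is an invariant Poincar\'e--Einstein metric on $D_{p}$ or on $B^{4}$, with
conformal infinity $[\gamma_{\tau}]$. The zero set $Z$ of $\xi$ is the zero section in the first
case and the origin in the second. We orient $M$ so that $\theta\wedge d\theta$ is positive on
the boundary, and we put
$$
\eta=\xi^{\flat}\,,\qquad N=|\xi|^{2}\,,\qquad \Omega=\tfrac12(d\eta+*d\eta)\,,\qquad
w=|\Omega|\,.
$$
The norm on $\Lambda^{+}$ is scaled so that $e^{1}\wedge e^{2}+e^{3}\wedge e^{4}$ has length one.
The curvature operator $\cR$, with the sign for which it is the identity on the unit sphere,
preserves $\Lambda^{\pm}$. We set $\cA=-\cR|_{\Lambda^{+}}$, so that $\operatorname{tr}\cA=3$.

Since $\xi$ is Killing and $g$ is Einstein, $d*d\eta$ is a multiple of $*\eta$. Hence the form
$\iota_{\xi}*d\eta$ is closed. It vanishes along $Z$, onto which $M$ retracts, so it equals
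$d\psi$ for a function $\psi$. We define $f=N-\psi$. From $\iota_{\xi}d\eta=-dN$ we get
\begin{equation}\label{eq-df}
df\,=\,-2\,\iota_{\xi}\Omega\,.
\end{equation}
On $M\setminus Z$ we identify $\xi^{\perp}$ with $\Lambda^{+}$ through the isometry
$X\mapsto 2N^{-1/2}(X^{\flat}\wedge\eta)^{+}$. Where $w>0$, we let $e$ be the unit vector
corresponding to $\Omega/w$, and we put $a=\langle\cA e,e\rangle$. Finally, we introduce the
operator
$$
Lu\,=\,\Delta u-\frac1N\langle\nabla f,\nabla u\rangle\,.
$$

\begin{prop}\label{p-id}
On $M\setminus Z$ one has $|\nabla f|^{2}=4Nw^{2}$, $Lf=6N$, $\dv(N^{-2}\nabla\psi)=0$ and
\begin{equation}\label{eq-N}
\Delta N\,=\,6N+4w^{2}+\frac2N\langle\nabla N,\nabla N-\nabla f\rangle\,.
\end{equation}
Where $w>0$, one has $\nabla f=2\sqrt N\,we$, $\nabla w=\sqrt N\cA e$ and
\begin{equation}\label{eq-weitz}
Lw\,=\,\frac Nw\big(|\cA|^{2}-|\cA e|^{2}\big)\,\geq\,\frac{N}{2w}(3-a)^{2}\,.
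\end{equation}
Equality in~\eqref{eq-weitz} forces $\cA$ to be a multiple of the identity on
$\cH=\{\xi,e\}^{\perp}$.
\end{prop}

\begin{proof}
The identity $\nabla_{X}d\eta=2\cR(\eta\wedge X^{\flat})$ for Killing fields gives
\begin{equation}\label{eq-nabla}
\nabla_{X}\Omega\,=\,2\cA(X^{\flat}\wedge\eta)^{+}\,.
\end{equation}
Together with~\eqref{eq-df}, this yields the expressions for $\nabla f$ and $\nabla w$, as well as
$|\nabla\Omega|^{2}=N|\cA|^{2}$. Differentiating~\eqref{eq-df}, we find
\begin{equation}\label{eq-hess}
\nabla^{2}f(X,X')\,=\,2(\nabla_{X}\Omega)(X',\xi)+2\,\Omega(X',\nabla_{X}\xi)\,.
\end{equation}
The trace of this formula is $\Delta f=2N\operatorname{tr}\cA+4w^{2}$, that is, $Lf=6N$.

The form $\vartheta=\eta/N$ is a connection form, so $d\vartheta$ is horizontal and
$d\vartheta\wedge d\vartheta=0$. As $*(N^{-2}d\psi)=\pm\vartheta\wedge d\vartheta$, the field
$N^{-2}\nabla\psi$ is divergence-free. Equation~\eqref{eq-N} now follows from $N=f+\psi$.

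The curvature tensor of an Einstein metric is divergence-free. Therefore~\eqref{eq-nabla} implies
that the rough Laplacian of $\Omega$ is $2\cA\Omega$, and
$$
\tfrac12\Delta w^{2}\,=\,N|\cA|^{2}+2aw^{2}\,.
$$
Using $|\nabla w|^{2}=N|\cA e|^{2}$ and $\langle\nabla f,\nabla w\rangle=2Nwa$, we obtain the
identity in~\eqref{eq-weitz}. The inequality holds because the $2\times2$ block of $\cA$ on $\cH$
has trace $3-a$.
\end{proof}

Let $x$ be the geodesic defining function associated with $\gamma_{\tau}$. Near $Y$ we have
$g=x^{-2}(dx^{2}+\gamma(x))$, and $\xi$ is independent of $x$. The Taylor coefficients of
$\gamma(x)$ of order at most two depend only on $\gamma_{\tau}$ (see~\cite{FG}). We write the model
$g_{0}$, given by~\eqref{eq-model} with $m=0$, in the same form, and we denote its radial variable
by $\rh=x^{-1}+O(1)$.

\begin{lemma}\label{l-inf}
There is a continuous function $f_{\infty}$ on $Y$ such that, as $x\to0$,
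$$
N=\rh^{2}-\tau\rh+\kappa-\tau^{2}+O(x)\,,\qquad w=\rh+O(x^{2})\,,\qquad
f=\rh^{2}+f_{\infty}+O(x)\,.
$$
If $\nu=-x\partial_{x}$, then $\partial_{\nu}f=(2+o(1))x^{-2}$ and
$\partial_{\nu}\psi=-(\tau+o(1))x^{-1}$.
\end{lemma}

\begin{proof}
For $g_{0}$, a direct computation gives $w=\rh$, $df=d\rh^{2}$ and the stated expansion of $N$. The
tensors $\gamma(x)$ of $g$ and of $g_{0}$ differ by $x^{3}$ times a smooth tensor. Hence, in the
norm of $g$, the corresponding forms $d\eta$ and $\Omega$ differ by $O(x^{2})$, while $N$, $dN$ and
$df$ differ by $O(x)$. In particular $d(f-\rh^{2})$ is bounded with respect to $x^{2}g$, so
$f-\rh^{2}$ is Lipschitz up to the boundary. All the claims follow.
\end{proof}

The function $f_{\infty}$ is not known in advance to be constant. We fix the additive constant in
$\psi$ by requiring that
\begin{equation}\label{eq-gauge}
\min_{Y}f_{\infty}\,=\,0\,.
\end{equation}
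By~\eqref{eq-df} and~\eqref{eq-nabla}, the functions $f$ and $w$ take constant values $f_{0}$ and
$w_{0}$ on $Z$.

\begin{lemma}\label{l-fix}
One has $f\geq f_{0}+N$ on $M$. Moreover, $w_{0}=2k$ if $Z$ is a point. If $Z$ is a surface, then
$w_{0}=k$ and
\begin{equation}\label{eq-chern}
\int_{Z}a\,dA\,=\,2\pi\big(p-\chi(\Sigma)\big)\,=\,(k\tau-\kappa)|\Sigma|\,,
\end{equation}
where $a=\langle\cA\Omega,\Omega\rangle/w^{2}$.
\end{lemma}

\begin{proof}
The function $\psi$ tends to $-\infty$ at infinity and solves $\dv(N^{-2}\nabla\psi)=0$ outside
$Z$. Thus it attains its maximum on $Z$, which is the first assertion.

The closed form $\vartheta\wedge d\vartheta$ has positive integral on $Y$, hence on the boundary of
every small tube around $Z$. If $Z$ is a point, $\nabla\xi$ is $k$ times an orthogonal complex
structure there. The sign just found shows that $d\eta$ is self-dual, so $w_{0}=2k$.

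If $Z$ is a surface, $\nabla\xi$ rotates the normal planes with speed $k$, and $w_{0}=k$. The form
$\Omega/k$ defines a parallel complex structure on $TM|_{Z}$, which preserves the tangent and the
normal bundle. With the induced orientation of $Z$, the connection form $k\vartheta$ has total
curvature $2\pi p$, so the normal bundle has Chern number $-p$. The first Chern form of $TM|_{Z}$ is
the restriction of $\frac1{2\pi}\cR(\Omega/k)$, that is, $-\frac1{2\pi}a\,dA$. Its integral is
$\chi(\Sigma)-p$, and~\eqref{eq-chern} follows.
\end{proof}

\section{A pointwise estimate}\label{s-point}

Here we compare $w$ with the corresponding function of a model metric. For $m\in\mathbb R$ and
$r>0$, let
$$
F_{m}(r)\,=\,r^{2}-\frac{2m}{r}\,,\qquad \vp_{m}(r)\,=\,r+\frac{m}{r^{2}}\,.
$$
These are the functions $f$ and $w$ of $g_{m}$. Denoting by a dot the derivative in $r$, we have
\begin{equation}\label{eq-rel}
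\dot F_{m}=2\vp_{m}\,,\qquad F_{m}=3r^{2}-2r\vp_{m}\,,\qquad 3-\dot\vp_{m}=\frac{2\vp_{m}}{r}\,,
\qquad \ddot\vp_{m}+\frac2r\dot\vp_{m}=\frac{2\vp_{m}}{r^{2}}\,.
\end{equation}
Suppose that, on an open subset of $M\setminus Z$, a function $r$ is defined by $f=F_{m}(r)$, with
$\vp=\vp_{m}(r)>0$. We write $\varrho=w/\vp$. Proposition~\ref{p-id} and~\eqref{eq-rel} give
\begin{equation}\label{eq-r}
|\nabla r|^{2}=N\varrho^{2}\,,\qquad
Lr\,=\,\frac{2N\varrho^{2}}{r}+\frac{3N(1-\varrho^{2})}{\vp}\,.
\end{equation}

To recover $m$ from $f$ and $w$, we define, for $w\geq0$ and $w^{2}+3f\geq0$,
$$
s(f,w)\,=\,\tfrac13\Big(w+\sqrt{w^{2}+3f}\Big)\,,\qquad
\mu(f,w)\,=\,s^{2}(w-s)\,=\,\tfrac12\,s\,(s^{2}-f)\,.
$$
If $s>0$, then $f=F_{\mu}(s)$ and $w=\vp_{\mu}(s)$.

\begin{lemma}\label{l-alg}
Let $f=F_{m}(r)$ and $w\geq\vp_{m}(r)>0$. Then $w^{2}+3f\geq0$ and $\mu(f,w)\geq m$. The last
inequality is strict if $w>\vp_{m}(r)$.
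\end{lemma}

\begin{proof}
By~\eqref{eq-rel}, the polynomial $3t^{2}-2wt-f$ takes the value $2r(\vp_{m}(r)-w)\leq0$ at $t=r$.
So its roots are real, and the larger one satisfies $s\geq r$, strictly if $w>\vp_{m}(r)$. Since
$2m=r(r^{2}-f)$, we have
$$
2(\mu-m)\,=\,(s-r)\big((s-r)(s+2r)+2r\vp_{m}(r)\big)\,,
$$
and the lemma follows.
\end{proof}

\begin{prop}\label{p-point}
One has $w_{0}^{2}+3f_{0}\geq0$. Let $\rb=s(f_{0},w_{0})>0$ and $m=\rb^{2}(w_{0}-\rb)$, and define
$r:M\to[\rb,\infty)$ by $f=F_{m}(r)$. Then $r>\rb$ outside $Z$, and
$$
w\,\leq\,\vp_{m}(r)\qquad\hbox{on }M\,.
$$
\end{prop}

\begin{proof}
Take $\eps>0$ such that $0$ is a regular value of $f+\eps$. Until the last paragraph we write $f$ and
$f_{0}$ for $f+\eps$ and $f_{0}+\eps$; this does not affect Proposition~\ref{p-id}. We regard
$\mu=\mu(f,w)$ as a continuous function on the closed set $\{w^{2}+3f\geq0\}\subset M$, which contains
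a neighbourhood of infinity. By Lemma~\ref{l-inf} and~\eqref{eq-gauge}, near infinity $f-w^{2}$ is
bounded and larger than $\eps/2$. Hence $\mu=-\frac14w(f-w^{2})+o(1)\to-\infty$, and $\mu$ attains a
maximum $m_{\eps}$. We claim that it is not attained outside $Z$.

Assume that $\mu(y)=m_{\eps}$ at a point $y\notin Z$. We first check that $w(y)>0$. Otherwise $y$ is a
critical point of $f$ with $f(y)\geq0$, so $f(y)>0$ by the choice of $\eps$. Lemma~\ref{l-fix} also gives
$f(y)>f_{0}$. Thus there is a point $y'$ with $0<f(y')<f(y)$. The minimum of $\frac12s(s^{2}-f)$ over
$s\geq0$ is $-(f/3)^{3/2}$, whence
$$
\mu(y')\,\geq\,-\big(f(y')/3\big)^{3/2}\,>\,-\big(f(y)/3\big)^{3/2}\,=\,\mu(y)\,,
$$
a contradiction.

We can therefore solve $f=F_{m_{\eps}}(r)$ near $y$, with $r(y)=s(y)$ and $\vp=\vp_{m_{\eps}}(r)>0$. The
function $u=w-\vp$ vanishes at $y$, and $u\leq0$ by Lemma~\ref{l-alg}. We use $\equiv$ for equality up to
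terms locally bounded by a multiple of $|u|+|\nabla u|$. Then $\varrho\equiv1$, and $a\equiv\dot\vp$ by
the formulas for $\nabla w$ and $\nabla f$. From~\eqref{eq-rel} and~\eqref{eq-r} we get
$$
\frac{N}{2w}(3-a)^{2}\,\equiv\,\frac{2N\vp}{r^{2}}\,=\,N\Big(\ddot\vp+\frac2r\dot\vp\Big)\,\equiv\,L\vp\,.
$$
Hence~\eqref{eq-weitz} implies $Lu\geq-C(|u|+|\nabla u|)$ near $y$. By the strong maximum principle, $u$
vanishes near $y$, and there $\mu=m_{\eps}$ by Lemma~\ref{l-alg}. The maximum set is thus open and closed in
the connected manifold $M\setminus Z$. This is impossible since $\mu\to-\infty$, and the claim is proved.

Returning to the original normalization, we have shown that $w_{0}^{2}+3(f_{0}+\eps)\geq0$ and
$m_{\eps}=\mu(f_{0}+\eps,w_{0})$. Put $\rb_{\eps}=s(f_{0}+\eps,w_{0})$. Since
$\vp_{m_{\eps}}(\rb_{\eps})=w_{0}>0$, the function $\vp_{m_{\eps}}$ is positive on $[\rb_{\eps},\infty)$, and
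$F_{m_{\eps}}$ maps this interval diffeomorphically onto $[f_{0}+\eps,\infty)$. By Lemma~\ref{l-fix}, the
equation $f+\eps=F_{m_{\eps}}(r_{\eps})$ defines $r_{\eps}$ on all of $M$, and Lemma~\ref{l-alg} gives
$w\leq\vp_{m_{\eps}}(r_{\eps})$. It remains to let $\eps\to0$, which Sard's theorem allows. The inequality
$r>\rb$ outside $Z$ comes from $f\geq f_{0}+N$.
\end{proof}

\section{Two inequalities for the fixed set}\label{s-two}

We keep $m$, $\rb$ and $r$ as in Proposition~\ref{p-point}, and we write $\vp=\vp_{m}(r)$. Thus~\eqref{eq-r}
holds on $M\setminus Z$ with $\varrho\leq1$. By Lemma~\ref{l-inf},
\begin{equation}\label{eq-rinf}
r^{2}=\rh^{2}+f_{\infty}+O(x)\,,\qquad r=\rh+O(x)\,.
\end{equation}
Let $|Z|$ be the area of $Z$, with $|Z|=0$ if $Z$ is a point. The first inequality bounds $\rb$ from below.

\begin{prop}\label{p-area}
One has $|Z|\leq|\Sigma|\,\rb(\rb-\tau)$. In particular $\rb\geq\tau$, strictly if $Z$ is a surface. If $Z$ is
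a surface, then also $a\leq3-2k/\rb$ on $Z$.
\end{prop}

\begin{proof}
Let $U=1/\rb-1/r$ and $V=N^{-1}\nabla U+UN^{-2}\nabla\psi$. By Proposition~\ref{p-id} and~\eqref{eq-r},
$$
\dv V\,=\,\frac{LU}{N}\,=\,\frac{3(1-\varrho^{2})}{\vp\, r^{2}}\,\geq\,0\,.
$$
Note that $\nabla U=\nabla f/(2\vp r^{2})$. The level sets of $x$ have volume $(1+o(1))\beta|\Sigma|x^{-3}$,
so by Lemma~\ref{l-inf} the outward flux of $V$ through them tends to
$$
\beta|\Sigma|\,(1-\tau/\rb)\,.
$$

We now compute the flux through the boundary of the tube of radius $t$ around $Z$. There
$N=(1+o(1))k^{2}t^{2}$ and $U=O(t^{2})$. If $Z$ is a point, then $|V|=O(t^{-1})$ and the flux tends to zero.
If $Z$ is a surface, let $T$ be the unit tangent of a normal geodesic. As $t\to0$,
$$
d\eta=2k\,T^{\flat}\wedge\eta/\sqrt N+o(1)\,.
$$
It follows that $|\nabla\psi|=|\eta\wedge d\eta|=o(t)$ and $e=T+o(1)$. Proposition~\ref{p-id} then gives
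\begin{equation}\label{eq-near}
\partial_{t}f=(2k^{2}+o(1))\,t\,,\qquad \partial_{t}w=(ka+o(1))\,t\,.
\end{equation}
The boundary of the tube has volume $(2\pi+o(1))t|Z|$, so the flux tends to
$2\pi|Z|/(k\rb^{2})=\beta|Z|/\rb^{2}$. The area bound now follows from the divergence theorem.

Finally, $w\leq\vp$ with equality on $Z$, and $\partial_{t}\vp=(k\dot\vp_{m}(\rb)+o(1))t$
by~\eqref{eq-near}. Hence $a\leq\dot\vp_{m}(\rb)=3-2k/\rb$ on $Z$.
\end{proof}

The second inequality bounds $\rb$ from above. For $0<\sigma\leq\tau$ we define
$$
G_{\sigma}(r)\,=\,r^{2}-2\sigma r-\frac{2m}{r}+\frac{\sigma m}{r^{2}}\,,\qquad
\cK_{\sigma}\,=\,\Big(1-\frac{\sigma}{r}\Big)N-G_{\sigma}(r)\,.
$$
Observe that $\cK_{\tau}=\kappa$ at a point if and only if $N=N_{m}(r)$ there, provided $r>\tau$.

\begin{lemma}\label{l-twist}
If $\cK_{\sigma}$ has a local maximum at $y\in M\setminus Z$, then $\cK_{\sigma}$ is constant and $\varrho=1$ in
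a neighbourhood of $y$.
\end{lemma}

\begin{proof}
On $M\setminus Z$ we have $r>\rb\geq\tau\geq\sigma$, by Proposition~\ref{p-area}. Put
$$
n(r)\,=\,\frac{r}{r-\sigma}\big(G_{\sigma}(r)+\cK_{\sigma}(y)\big)\,,\qquad
b(r)\,=\,\frac{\sigma}{r(r-\sigma)}\,>\,0\,.
$$
Then $v=N-n(r)$ vanishes at $y$ and is non-positive nearby. Since $\dot G_{\sigma}=2\vp(1-\sigma/r)$, we have
$\dot n=2\vp-bn$. Differentiating, and using $\dot b=-b(b+2/r)$ and~\eqref{eq-rel}, we obtain
\begin{equation}\label{eq-ode}
n\ddot n+\frac2r\,n\dot n+2\vp\dot n\,=\,6n+4\vp^{2}+2\dot n(\dot n-2\vp)\,.
\end{equation}
Now $\equiv$ denotes equality up to terms locally bounded by a multiple of $|v|+|\nabla v|$. We have
$\nabla f=2\vp\nabla r$, $\nabla N\equiv\dot n\nabla r$ and $\Delta r=Lr+2\vp\varrho^{2}$. Thus~\eqref{eq-N}
and~\eqref{eq-r} give
\begin{align*}
\Delta N\,&\equiv\,6n+\varrho^{2}\big(4\vp^{2}+2\dot n(\dot n-2\vp)\big)\,,\\
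\Delta\, n(r)\,&\equiv\,\varrho^{2}\Big(n\ddot n+\frac2r\,n\dot n+2\vp\dot n\Big)
+(1-\varrho^{2})\frac{3n\dot n}{\vp}\,.
\end{align*}
Subtracting and using~\eqref{eq-ode}, we arrive at
$$
\Delta v\,\equiv\,(1-\varrho^{2})\Big(6n-\frac{3n\dot n}{\vp}\Big)\,=\,\frac{3bn^{2}}{\vp}(1-\varrho^{2})\,\geq\,0\,.
$$
The strong maximum principle shows that $v=0$ near $y$. The same formula then gives $\varrho=1$.
\end{proof}

\begin{prop}\label{p-twist}
One has
\begin{equation}\label{eq-upper}
3\rb(\rb-\tau)-w_{0}(2\rb-\tau)+\kappa\,\leq\,0\,.
\end{equation}
If equality holds, then $g$ is isometric to the completion of the metric $g_{m}$ on $\{r>\rb\}$.
\end{prop}

\begin{proof}
Since $m=\rb^{2}(w_{0}-\rb)$, the left-hand side of~\eqref{eq-upper} equals $G_{\tau}(\rb)+\kappa$. By
Lemma~\ref{l-inf} and~\eqref{eq-rinf},
$$
\cK_{\sigma}=(\sigma-\tau)\rh+O(1)\,,\qquad \cK_{\tau}=\kappa-f_{\infty}+O(x)\,.
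$$
Fix $r_{1}>\rb$. For $\sigma<\tau$ the function $\cK_{\sigma}$ tends to $-\infty$. By Lemma~\ref{l-twist}, its
maximum over $\{r\geq r_{1}\}$ is attained on $\{r=r_{1}\}$. Letting $\sigma\to\tau$ and
recalling~\eqref{eq-gauge}, we get
\begin{equation}\label{eq-max}
\kappa\,\leq\,\sup_{\{r\geq r_{1}\}}\cK_{\tau}\,=\,\max_{\{r=r_{1}\}}\cK_{\tau}\,.
\end{equation}
As $r_{1}\to\rb$, the sets $\{r=r_{1}\}$ shrink to $Z$, where $\cK_{\tau}=-G_{\tau}(\rb)$. This
proves~\eqref{eq-upper}, and it also shows that $\cK_{\tau}\leq-G_{\tau}(\rb)$ on $M$.

Assume now that equality holds. By~\eqref{eq-max}, $\cK_{\tau}$ attains its maximum $\kappa$ outside $Z$.
Lemma~\ref{l-twist} implies that, on $M\setminus Z$,
$$
N=N_{m}(r)\,,\qquad w=\vp\,,\qquad \nabla r=\sqrt N\,e\,.
$$
Hence $a=\dot\vp$, and $Lw=2N\vp/r^{2}$ by~\eqref{eq-rel} and~\eqref{eq-r}. So equality holds
in~\eqref{eq-weitz}, and $\cA=\vp/r$ on $\cH$.

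Let $b=\tau/(r(r-\tau))$. We have $\iota_{\xi}*d\eta=d\psi=-bN\,dr$ and
$d\eta=dN\wedge\vartheta+N\,d\vartheta$. These two equations show that $d\vartheta$ is $b$ times the area form
of $\cH$. Inserting this in~\eqref{eq-hess}, we find on $\cH$
$$
\nabla^{2}f=\Big(\frac{2N\vp}{r}+bN\vp\Big)g\,,\qquad\hbox{and so}\qquad
\nabla^{2}r=\frac N2\Big(\frac1r+\frac1{r-\tau}\Big)g\,.
$$
The flow of $\nabla r/N$ therefore preserves $\xi$, $\vartheta$ and $\cH$, and it scales the metric of $\cH$ by the
factor $r(r-\tau)$. The function $r$ is proper and has no critical points outside $Z$. Consequently
$M\setminus Z$ is the product of $(\rb,\infty)$ with a level set, and
$$
g\,=\,\frac{dr^{2}}{N_{m}}+N_{m}\,\theta_{0}^{2}+r(r-\tau)\,h_{0}\,,
$$
where $\theta_{0}$ and $h_{0}$ are independent of $r$, $\theta_{0}(\xi)=1$ and $h_{0}(\xi,\cdot)=0$.

It remains to identify $\theta_{0}$ and $h_{0}$. Let $\ell(r)$ be the primitive of $N_{m}^{-1/2}$ with
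$\ell-\log r\to0$. Both $\ell$ and $-\log x$ have unit gradient, and $\ell+\log x\to0$ at infinity. Moving
outwards, $\ell+\log x$ is non-increasing along the gradient lines of $-\log x$ and non-decreasing along those of
$\ell$. Thus it vanishes near infinity. The two product structures then agree, and
$\theta_{0}^{2}+h_{0}=\gamma_{\tau}$. This means that $\theta_{0}=\theta$ and $h_{0}=h$.
\end{proof}

\section{Proofs of the theorems}\label{s-proofs}

If $Z$ is a surface, then $w_{0}=k$, and the left-hand side of~\eqref{eq-upper} is $q(\rb)$, with $q$ as
in~\eqref{eq-q}. Propositions~\ref{p-area} and~\ref{p-twist} give
\begin{equation}\label{eq-bolt}
\rb>\tau\,,\qquad q(\rb)\leq0\,.
\end{equation}
Moreover, if $q(\rb)=0$, then $g$ is the AdS Taub-bolt metric with $r_{0}=\rb$.

\begin{proof}[Proof of Theorem~\ref{t-main}]
The assumption $p\geq\chi(\Sigma)$ means that $k\tau-\kappa\geq0$. By~\eqref{eq-chern} and
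Proposition~\ref{p-area},
$$
0\,\leq\,(k\tau-\kappa)|\Sigma|\,=\,\int_{Z}a\,dA\,\leq\,\Big(3-\frac{2k}{\rb}\Big)|Z|\,.
$$
In particular $3\rb\geq2k$, and we may use the area bound to obtain
$$
k\tau-\kappa\,\leq\,(3\rb-2k)(\rb-\tau)\,.
$$
This inequality says that $q(\rb)\geq0$. By~\eqref{eq-bolt} we have $q(\rb)=0$, so $g$ is an AdS Taub-bolt metric.

We are left with counting the roots of $q$ in $(\tau,\infty)$. If $p>\chi(\Sigma)$, then
$q(\tau)=\kappa-k\tau<0$ and there is exactly one. Otherwise $\Sigma=\mathbb S^{2}$, $p=2$ and $k=1/\tau$, so
$q(s)=(s-\tau)(3s-2/\tau)$. In this case there is one such root if $\tau^{2}<2/3$, and none if $\tau^{2}\geq2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-one}]
Here $k=1/(2\tau)$ and $q(s)=3s^{2}-(3\tau+1/\tau)s+3/2$. Since $q(\tau)=1/2>0$, condition~\eqref{eq-bolt}
requires both roots of $q$ to be real and larger than $\tau$. This is equivalent to
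$$
9\tau^{2}+\tau^{-2}\geq12\qquad\hbox{and}\qquad3\tau^{2}<1\,,
$$
that is, to $\tau^{2}\leq(2-\sqrt3)/3$. Conversely, in this range the roots of $q$ give invariant metrics.

By~\eqref{eq-bolt} we have $\tau<\rb\leq r_{+}$, so Proposition~\ref{p-area} yields
$$
|Z|\,\leq\,4\pi\rb(\rb-\tau)\,\leq\,4\pi r_{+}(r_{+}-\tau)\,.
$$
If $|Z|$ equals the right-hand side, or if $q$ has a double root, then $\rb=r_{+}$. In both cases $q(\rb)=0$, and
$g$ is the AdS Taub-bolt metric with $r_{0}=r_{+}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-ball}]
Now $Z$ is a point, $\kappa=1$ and $w_{0}=2k=1/\tau$. Inequality~\eqref{eq-upper} becomes
$$
(\rb-\tau)\Big(3\rb-\frac2\tau\Big)\,\leq\,0\,,
$$
while Proposition~\ref{p-area} gives $\rb\geq\tau$. If $\tau^{2}\geq2/3$, the left-hand side is positive whenever
$\rb>\tau$. Hence $\rb=\tau$, equality holds in~\eqref{eq-upper}, and $m=\tau-\tau^{3}$. By
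Proposition~\ref{p-twist}, $g$ is Pedersen's metric.
\end{proof}

\end{document}
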